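\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Br}{\textup{Br}}
\newcommand{\CH}{\textup{CH}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Res}{\textup{Res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Biquadratic normic bundles]
{A direct proof of the local-global principle for certain biquadratic normic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For proper smooth models of $N_{k(\sqrt a,\sqrt b)/k}(\bx)=Q(t_1,\ldots,t_m)^2$ over a number field,
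Cao and Liang showed that the Brauer group accounts for every failure of the local-global principle:
(1) for zero-cycles; (2) for rational points, under Schinzel's hypothesis.
We prove both statements without using any fibration theorem or the arithmetic of tori.
The obstruction on a fiber is a single sign, which is changed by means of three auxiliary primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is a number field and $\Omega$ is its set of places. Let $X$ be a proper, smooth,
geometrically integral $k$-variety, and put $X_v=X\times_kk_v$.

One says that the Brauer--Manin obstruction is the only one to the Hasse principle and to weak
approximation on $X$ if $X(k)$ is dense in the set of those families in $\prod_vX(k_v)$ which are
orthogonal to $\Br(X)$. The counterpart for 0-cycles, conjectured in general by Colliot-Th\'el\`ene,
Sansuc, Kato and Saito, is the exactness of the complex
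$$\varprojlim_n\CH_0(X)/n\to\prod_{v\in\Omega}\varprojlim_n\CH'_0(X_v)/n\to
\textup{Hom}(\Br(X),\Q/\Z).\leqno(E)$$
Here $\CH_0'(X_v)$ is $\CH_0(X_v)$ if $v$ is finite, and its quotient by the norms from
$\bar k_v$ if $v$ is infinite. See \cite{Wit12} for the history of this formulation.

We are concerned with normic equations for a biquadratic extension. Their fibers need not satisfy
the Hasse principle, but the following holds.

\begin{thm}[Cao--Liang {\cite[Thm.~1.1]{CL}}]\label{mainThm}
Let $K/k$ be Galois with group $\Z/2\Z\oplus\Z/2\Z$, and let $Q\in k(t_1,\ldots,t_m)^*$.
For every proper smooth model $X$ of
$$N_{K/k}(\bx)=Q(t_1,\ldots,t_m)^2,$$
\begin{itemize}
\item[(1)] the complex $(E)$ is exact;
\item[(2)] if Schinzel's hypothesis holds, the Brauer--Manin obstruction is the only one to the Hasse
principle and to weak approximation for rational points.
\end{itemize}
\end{thm}

Cao and Liang use an exact sequence of tori from \cite{CT14} to show that $X$ is stably birational to
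a conic bundle over $\mathbb P^{m+4}$. All the arithmetic is then imported from the theorems of Liang
\cite[\S6]{Lia13a} and Wittenberg \cite[Cor.~3.5]{Wit07} on fibrations over projective spaces,
which rest in turn on the fibration method over $\mathbb P^1$. For $m=1$, see also Wei \cite{Wei}.
The later theorems of Harpaz--Wittenberg \cite{HW} and Harpaz--Wei--Wittenberg \cite{HWW} allow a
Brauer--Manin obstruction on the fibers, at the price of further machinery.

The proof in \S\ref{proofsection} needs none of these results. It involves one quaternion algebra
and three elementary lemmas. The first is a change of variables. The second says that the obstruction
on the fiber over $\bt$ is governed by a sign $\eps(Q(\bt))\in\Z/2$. The third, which takes the place
of the fibration theorems, says that this sign can be prescribed at will unless $Q$ is essentially
constant. In \S\ref{remarks} we note that the argument gives a little more than the theorem.

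Several ingredients are borrowed. The passage to a product of three quadratic norms and the sign
$\eps$ go back to an exercise of Serre and Tate \cite[Exercise~5]{CF}. The quaternion algebra, its
local values, and the fact that it is unramified for constant $Q$ are in Colliot-Th\'el\`ene
\cite[\S\S4--5]{CT14}. Lemma~\ref{fiber} is essentially a case of Sansuc's theorem on torsors under
tori, as applied there; we prove it by hand. The use of Schinzel's hypothesis originates in
\cite{CTS82}, that of Euclidean division in \cite{Sal}, and that of auxiliary places to correct a
sum of invariants in \cite{Har}. We pass from local 0-cycles to a closed point in the usual way,
cf.\ \cite{CTSD,Lia13b,Wit12}.

\section{Proof of the theorem}\label{proofsection}

We list what is quoted, establish the three lemmas, and then deduce the theorem.

\subsection{Preliminaries}

\subsubsection{Notation and standard facts}
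Write $K=k(\sqrt a,\sqrt b)$ and $(a_1,a_2,a_3)=(a,b,ab)$. Let $k_i=k(\sqrt{a_i})$, let
$N_i=N_{k_i/k}$, and let $\sigma_i$ generate $\Gal(K/k_i)$. Let $\Sigma$ be the set of places of $k$
at which no $a_i$ is a square. It is a finite set of finite places. Hilbert symbols and invariants
of quaternion algebras take their values in $\Z/2$.

Besides Hilbert reciprocity, Hasse's theorem on conics and Chebotarev's theorem, we use the
following facts. The letter $S$ always denotes a finite set of places of $k$.

\begin{itemize}
\item[(A)] \emph{Prescribing Hilbert symbols} (cf.\ \cite[Exercise~2.16]{CF}). Let $M/k$ be finite.
Let $\xi_w\in M_w^*$ be given at all places $w$ of $M$, with $\xi_w=1$ for almost all $w$ and
$\sum_w(a,\xi_w)_w=0$. Then some $\xi\in M^*$ satisfies $(a,\xi)_w=(a,\xi_w)_w$ for every $w$.
Multiplying it by a norm from $M(\sqrt a)$, we can make it arbitrarily close to $\xi_w$ at finitely
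many given places.

\item[(B)] \emph{Hilbert's irreducibility theorem} (\cite[Thm.~1.3]{Eke}, \cite[Cor.~12.2.3]{FJ}).
Let finitely many $F_j\in k[y_1,\ldots,y_N,T]$ be irreducible over $K$ and of positive degree in
$T$, and let $0\ne D\in k[y_1,\ldots,y_N]$. The $y\in k^N$ such that $D(y)\neq0$ and all $F_j(y,T)$
are irreducible over $K$ are dense in $\prod_{v\in S}k_v^N$.

\item[(C)] \emph{Serre's form of Schinzel's hypothesis} (\cite[Prop.~4.1]{CTSD}). Assume Schinzel's
hypothesis. Let $p_1,\ldots,p_r\in k[T]$ be monic and irreducible, and let $S$ contain the infinite
places and a certain finite set depending on the $p_i$. Then there is $\lambda\in k$, arbitrarily
close to given elements at the finite places of $S$, arbitrarily large at the infinite places and
positive at the real ones, such that each $p_i(\lambda)$ is a unit at all places outside $S$ with
at most one exception.

\item[(D)] \emph{Moving 0-cycles} (\cite[p.~599]{CT05}, \cite[Lemme~1.8]{Wit12}). Let $Y$ be smooth
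and projective over a $p$-adic field $F$. Then $\CH_0(Y)$ is generated by the closed points of any
dense open subset, and $Y(F)\to\CH_0(Y)/2$ is locally constant.
\end{itemize}

\subsubsection{A change of variables}\label{model}
Put $\bt=(t_1,\ldots,t_m)$. Multiplying $\bx$ by $h\in k_i(\bt)^*$ multiplies $Q$ by $N_i(h)$.
Squares are such norms. So is, up to a constant, every irreducible polynomial of $k[\bt]$ which
becomes reducible over $K$. Indeed, the stabilizer of one of its factors lies in some
$\langle\sigma_i\rangle$, so it splits into two conjugate factors over $k_i$. We may therefore assume:
\begin{center}
\emph{$Q$ is a squarefree polynomial whose irreducible factors stay irreducible over $K$.}
\end{center}
It may be constant. Let $U$ be the variety with coordinates $(\bu_1,s_2,s_3,\bt)$, where
$\bu_1\in R_{k_1/k}\mathbb A^1$, defined by
$$N_1(\bu_1)N_2(\bu_2)N_3(\bu_3)=Q(\bt)\neq0,\qquad \bu_i=s_i+\sqrt{a_i}\quad(i=2,3).$$

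\begin{lem}\label{birational}
The map $\bx=\bu_1\bu_2\bu_3$ is birational from $U$ to the variety $N_{K/k}(\bx)=Q(\bt)^2$.
\end{lem}

\begin{proof}
On $U$ we have $\bx\,\sigma_i(\bx)=Q\,\bu_i/\bar\bu_i$, where the bar is conjugation in $k_i$.
In particular $N_{K/k}(\bx)=Q^2$.
Conversely, let $(\bx,\bt)$ be the generic solution of this equation. For $i=2,3$, the element
$\by_i=\bx\,\sigma_i(\bx)/Q$ is fixed by $\sigma_i$, satisfies $N_i(\by_i)=1$ and is not $1$.
Hence $\by_i=\bu_i/\bar\bu_i$ for a unique $\bu_i=s_i+\sqrt{a_i}$, given by
$s_i=\sqrt{a_i}\,(\by_i+1)/(\by_i-1)$. Then $\bu_1=\bx/(\bu_2\bu_3)$ satisfies
$$\bu_1\,\sigma_2(\bu_1)=\frac{Q}{N_2(\bu_2)N_3(\bu_3)}=\bu_1\,\sigma_3(\bu_1).$$
So $\bu_1$ is fixed by $\sigma_2\sigma_3=\sigma_1$ and has the required norm. This is the inverse map.
\end{proof}

Over $k_1$ the form $N_1$ is a product of two coordinates, and we can solve for one of them. Thus $X$
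is rational over $k_1$, and by symmetry over each $k_i$. In particular $X_v$ is $k_v$-rational for
$v\notin\Sigma$. For geometrically rational varieties both assertions of the theorem are birational
invariants (\cite[Rem.~1.1(vi)]{Wit12}, \cite[Prop.~6.1]{CTPS}). We may thus take for $X$ a smooth
projective compactification of $U$.

The projection $\bt:U\to\mathbb A^m$ is smooth. So a local point $P$ of $U$ can be moved slightly
into the fiber $U_\bt$, for any $\bt$ close enough to $\bt(P)$.

\subsubsection{The sign of a fiber}
Define a homomorphism $\eps:k^*\to\Z/2$ by
$$\eps(c)=\sum_{v\,:\;b\in k_v^{*2}}(a,c)_v.$$
Let $A=(a,N_2(\bu_2))\in\Br(U)$. The relations $(a_i,N_i(\bu_i))=0$ and $\prod N_i(\bu_i)=Q$ give
$$A=(a,N_2(\bu_2))=(ab,N_2(\bu_2))=(a,Q)+(b,N_3(\bu_3)).\leqno(\star)$$
At a place $v\notin\Sigma$ one of $a$, $ab$, $b$ is a square. Hence, over $k_v$,
$$A=(a,Q)\ \text{ if } b\in k_v^{*2},\qquad A=0\ \text{ otherwise}\qquad(v\notin\Sigma).
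\leqno(\star\star)$$

If $Q$ is constant, then $A\in\Br(X)$ by purity. Indeed, by $(\star)$ a non-trivial residue of $A$
would equal each of the square classes $a$, $ab$ and $b$ in the residue field. This is impossible,
since their product is trivial.

\begin{lem}\label{fiber}
Let $L/k$ be a finite extension linearly disjoint from $K$, let $\bt\in L^m$ with $c=Q(\bt)\ne0$,
and let $S\supset\Sigma$ be non-empty. Let $P_w\in U_\bt(L_w)$ be given at the places $w$ of $L$
above $S$. If
$$\sum_{w\mid\Sigma}\inv_wA(P_w)=\eps(N_{L/k}(c)),$$
then $U_\bt(L)$ contains points arbitrarily close to the $P_w$.
\end{lem}

\begin{proof}
For $w\mid S$, the point $P_w$ is a solution $(\bu_{i,w})_i$ of $\prod N_i(\bu_i)=c$. At the other
places choose solutions too, with no restriction on the shape of $\bu_2,\bu_3$. They exist because
some $a_i$ is a square in $L_w$. At almost all places $(a,c)_w=0$, and there we take
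$\bu_{2,w}=\bu_{3,w}=1$. The formulas $(\star)$ and $(\star\star)$ also hold for these solutions, so
$$\sum_{w\nmid\Sigma}(a,N_2(\bu_{2,w}))_w=\sum_{v\,:\;b\in k_v^{*2}}\ \sum_{w\mid v}(a,c)_w
=\eps(N_{L/k}(c)).$$
By hypothesis, $\sum_w(a,N_i(\bu_{i,w}))_w$ therefore vanishes for $i=2$. It then vanishes for $i=3$,
by the equation and reciprocity for $(a,c)$.

By the projection formula, (A) applies over the fields $Lk_2$ and $Lk_3$. For $i=2,3$ it gives
$\bu_i\in(Lk_i)^*$, close to $\bu_{i,w}$ for $w\mid S$, with
$(a,N_i(\bu_i))_w=(a,N_i(\bu_{i,w}))_w$ for all $w$. Dividing $\bu_i$ by its coefficient of
$\sqrt{a_i}$, which is close to $1$, we may assume $\bu_i=s_i+\sqrt{a_i}$. The conic
$N_1(\bu_1)=c/(N_2(\bu_2)N_3(\bu_3))$ now has points over every $L_w$, and points close to
$\bu_{1,w}$ for $w\mid S$. Conics satisfy the Hasse principle and weak approximation, so we are done.
\end{proof}

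\subsubsection{Changing the sign}\label{signsection}
Call $q\in k[T]$ \emph{good} if it is separable and has a non-constant factor $p\in k[T]$ which is
irreducible over $K$. For monic $g$ put $\Res(g,q)=\prod_{g(\alpha)=0}q(\alpha)$.

\begin{lem}\label{sign}
Let $q$ be good, let $e\in\Z/2$, and let $S$ be any finite set of places.
\begin{itemize}
\item[(1)] Let $f_v\in k_v[T]$, for $v\in S$, be monic of the same degree $n\geq\deg q$. There is a
monic $g\in k[T]$ of degree $n$, prime to $q$ and arbitrarily close to the $f_v$, with
$\eps(\Res(g,q))=e$.
\item[(2)] Assume Schinzel's hypothesis and $q(0)\neq0$. There is $\tau\in k$, arbitrarily close to
$0$ at the places of $S$, with $\eps(q(\tau))=e$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M=k[T]/(p)$, so that $\Gal(KM/M)=\Gal(K/k)$. By Chebotarev's theorem, outside any given finite
set there are places $v_1,v_2,v_3$ of $k$ with the following properties: $v_j$ is unramified in $K$
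with Frobenius $\sigma_j$, and $M$ has a place $w_j\mid v_j$ with $M_{w_j}=k_{v_j}$.

(1) Take the $v_j$ outside $S$. Apply (A) to the family consisting of uniformizers at $w_2,w_3$ and
of $1$ elsewhere. We obtain $\xi\in M^*$, arbitrarily close to $1$ above $S$, such that
$(a,N_{M/k}(\xi))_v\ne0$ exactly for $v=v_2,v_3$. As $b$ is a square at $v_2$ but not at $v_3$, we have
$\eps(N_{M/k}(\xi))=1$.

Now choose any monic $g$ of degree $n$, prime to $q$ and close to the $f_v$. Write $g=hq+\rho$ with
$\deg\rho<\deg q$, and view $\rho$ as a unit of $R=k[T]/(q)=M\times R'$. Up to a factor depending only
on $q$ and $n$, the resultant $\Res(g,q)$ is $N_{R/k}(\rho)$. If its sign is not $e$, replace $\rho$
by $(\xi,1)\rho\in R$.

(2) Write $q(1/T)=c_0\prod p_i^{e_i}$ with $c_0\in k^*$, $e_i\in\Z$ and distinct monic irreducible
$p_i$. Number them so that the roots of $p_1$ are the inverses of those of $p$; then $e_1=1$.
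Enlarge $S$ so that (C) applies and $K/k$ is unramified outside $S$. Then take the $v_j$ outside $S$.

Suppose $c\in k^*$ is a square at all places of $S$. Let $n_j(c)\in\Z/2$ be the sum of the valuations
of $c$ at the places outside $S$ with Frobenius $\sigma_j$. By definition $\eps(c)=n_2(c)$.
Reciprocity for $(a,c)$ and $(b,c)$ reads $n_2(c)+n_3(c)=0$ and $n_1(c)+n_3(c)=0$. Hence
$$\eps(c)=n_1(c)=n_2(c)=n_3(c).\leqno(\sharp)$$

Let $\theta_j\in k_{v_j}$ be a root of $p_1$, let $\pi_j$ be a uniformizer at $v_j$, and let $N$ be
large. Apply (C) twice, with the set $S\cup\{v_1,v_2,v_3\}$. We obtain $\lambda$ and $\lambda'$, very
close at $v_j$ to $\theta_j+\pi_j^N$ and $\theta_j+\pi_j^{N+1}$ respectively, and very close to one
and the same large element at each finite place of $S$. Then $c_i=p_i(\lambda')/p_i(\lambda)$ is a
square at all places of $S$. Its valuation at each $v_j$ is $1$ if $i=1$, and $0$ otherwise.

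Among the remaining places, $c_i$ is a non-unit at no more than two. So one of the three
$\sigma_j$ is the Frobenius of none of these exceptional places. Using $(\sharp)$ with this $j$, we find
$\eps(c_1)=1$ and $\eps(c_i)=0$ for $i\neq1$. Thus $\eps(q(1/\lambda'))\neq\eps(q(1/\lambda))$, and one
of $1/\lambda$, $1/\lambda'$ is the required $\tau$.
\end{proof}

Good polynomials are obtained by restricting $Q$ to curves. Let $Q$ be non-constant and let
$n\geq1$. Then \emph{the $\gamma=\gamma_0+\cdots+\gamma_nT^n\in k[T]^m$ such that $Q(\gamma(T))$ is good
are dense in $\prod_{v\in S}k_v^{m(n+1)}$.} To see this, regard the coefficients of $\gamma$ as
indeterminates. The substitution $\gamma_0\mapsto\gamma(T)$ is an automorphism of
$K[\gamma_0,\ldots,\gamma_n,T]$. It therefore sends the irreducible factors of $Q$ to pairwise
non-proportional irreducible polynomials, which visibly have positive degree in $T$. Apply (B) to them,
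with $D$ the product of the leading coefficient and the discriminant of $Q(\gamma(T))$.

\subsection{Proof of Theorem \ref{mainThm}}

We begin with rational points, where the argument is shortest.

\begin{proof}[Proof of (2)]
Let $(P_v)$ be orthogonal to $\Br(X)$. We approximate it at a non-empty set $S\supset\Sigma$. By the
implicit function theorem we may assume $P_v\in U(k_v)$ for $v\in S$; when $A\in\Br(X)$, this does not
change the $A(P_v)$. Put $e=\sum_{v\in\Sigma}\inv_vA(P_v)$. It suffices to find $\bt\in k^m$, close to
$\bt(P_v)$ for $v\in S$, with $\eps(Q(\bt))=e$. For we can then move the $P_v$ into $U_\bt$ without
changing $e$, and apply Lemma~\ref{fiber} with $L=k$.

If $Q$ is constant, orthogonality to $A$ and $(\star\star)$ give $e=\eps(Q)$, so any $\bt$ close to the
$\bt(P_v)$ will do. Otherwise choose $\gamma$ with $\gamma(0)$ close to the $\bt(P_v)$ and
$q=Q(\gamma(T))$ good. Take $\bt=\gamma(\tau)$, with $\tau$ given by Lemma~\ref{sign}(2).
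\end{proof}

\begin{proof}[Proof of (1)]
Since $X$ is rational over $k_1$, all its $k_1$-points have the same direct image $o\in\CH_0(X)$, of
degree $2$. For any field $F\supset k$, pulling back to $F\otimes_kk_1$ and pushing forward gives
$$2z=\deg(z)\,o\qquad\text{for all }z\in\CH_0(X_F).\leqno(\flat)$$
So $\CH_0(X_F)$ is the direct sum of $\Z$ and of its degree $0$ part, which is killed by $2$. This has
two consequences. First, an element of $\varprojlim\CH_0(X_F)/n$ whose degree lies in
$\Z\subset\hat\Z$ comes from $\CH_0(X_F)$. Second, by (D), the map $X(F)\to\CH_0(X_F)$ is locally
constant when $F$ is $p$-adic.

\smallskip
\noindent\textit{Reduction to effective cycles.}
Let $(z_v)$ be an element of the middle term of $(E)$ orthogonal to $\Br(X)$. We are free to add a
$\hat\Z$-multiple of $o$ to it. Pair it with classes of $\Br(k)$ having opposite invariants at two
places and invariant $0$ elsewhere. This shows that the $z_v$ have the same degree $n\in\hat\Z$ at all
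finite places, and degree $n$ modulo $2$ at the real ones. Adding a multiple of $o$, we may assume
$n\in\Z$, so that $z_v\in\CH_0(X_v)$ for finite $v$.

Fix a non-empty set $S\supset\Sigma$ of finite places. For $v\notin S$ the variety $X_v$ is rational,
so $z_v$ is determined by its degree. It is thus enough to find $z\in\CH_0(X)$ with image $z_v$ for
all $v\in S$.

For $v\in S$, by (D) and $(\flat)$, the class $z_v$ is a sum of closed points of $U_v$ plus a multiple
of $o$. Moreover $o$ comes from a point of $U(k_1)$. After adding a large multiple of $o$ to the family,
we have $n\geq1$, and each $z_v$ with $v\in S$ is the direct image of a point $P_v\in U(E_v)$, where
$E_v$ is an \'etale $k_v$-algebra of degree $n$. Write $E_v=k_v[T]/(f_v)$ with $f_v$ monic and separable.
Small moves of $P_v$ do not change $z_v$.

\smallskip
\noindent\textit{Choice of a curve.}
Represent $\bt(P_v)\in E_v^m$ by polynomials of degree $\leq n$, and approximate these by one
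$\gamma\in k[T]^m$. If $Q$ is not constant, choose $\gamma$ so that $q=Q(\gamma(T))$ is good; otherwise
put $q=Q$. Move the $P_v$ so that $\bt(P_v)=\gamma\bmod f_v$.

We may assume $n\geq\deg q$. Indeed, choose $j\in\Z$ such that $h=(T-j)^2-a$ is prime to $q$ and to the
$f_v$. Then $k[T]/(h)\simeq k_1$, so the fiber of $U$ over $\gamma\bmod h$ has a point over this field.
Adjoining this point to each $P_v$ replaces $f_v$ by $f_vh$, leaves $\gamma$ unchanged, and amounts to
adding $o$ to the family. We repeat this as often as needed.

\smallskip
\noindent\textit{Choice of a closed point.}
Let $e$ be the sum of the invariants of $A(P_v)$, over all $v\in\Sigma$ and all factors of $E_v$. Fix
a finite place $v_0\notin S$ which splits completely in $K$. There is a monic $g\in k[T]$ of degree $n$,
close to $f_v$ for $v\in S$ and to an Eisenstein polynomial at $v_0$, such that
$$\eps(\Res(g,q))=e.$$
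For non-constant $Q$, this is Lemma~\ref{sign}(1). For constant $Q$ the equality is automatic:
$\Res(g,q)=Q^n$, while orthogonality to $A$ and $(\star\star)$ give $e=n\,\eps(Q)$.

As $g$ is irreducible over $k_{v_0}\supset K$, the algebra $L=k[T]/(g)$ is a field linearly disjoint
from $K$. Put $\bt=\gamma\bmod g\in L^m$, so that $N_{L/k}(Q(\bt))=\Res(g,q)$. For $v\in S$, Hensel's
lemma gives a root of $g$ in $E_v$ close to the class of $T$. This root still generates $E_v$, and so
defines an isomorphism $L\otimes_kk_v\simeq E_v$ under which $\bt$ is close to $\bt(P_v)$. Move the
$P_v$ into $U_\bt$; this changes neither $e$ nor the $z_v$. Lemma~\ref{fiber} now gives a point of $U(L)$
close to all the $P_v$. Its direct image in $\CH_0(X)$ is the required class $z$.
\end{proof}

\section{Two remarks on the proof}\label{remarks}

First, Lemma~\ref{birational} shows that $X$ itself, and not only $X\times\mathbb P^2$, is birational to
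a conic bundle over a projective space, namely
$$x^2-ay^2=Q(\bt)(s_2^2-b)(s_3^2-ab).$$
A reader willing to quote the two fibration theorems used in \cite{CL} can therefore stop after that
lemma: the character lattices, the torsor and the descent from $X\times\mathbb P^2$ to $X$ are not
needed. The rest of \S\ref{proofsection} replaces those two theorems.

Second, for non-constant $Q$ we used no element of $\Br(X)$ other than those coming from $\Br(k)$.
This gives a more precise statement.

\begin{prop}
In Theorem~\ref{mainThm}, suppose that some irreducible polynomial occurring in $Q$ with odd exponent
remains irreducible over $K$. Then $X$ has a 0-cycle of degree $1$. Under Schinzel's hypothesis, $X(k)$
is non-empty and dense in $\prod_vX(k_v)$.
\end{prop}

\begin{proof}
The hypothesis says that $Q$ is non-constant after the normalization of \S\ref{model}. A family of local
points is always orthogonal to $\Br(k)$. Applied to such a family, the proof of (1) gives a 0-cycle of odd
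degree, hence one of degree $1$ after subtracting a multiple of $o$. The proof of (2) gives rational
points approximating the family.

It remains to see that $X(k_v)\neq\emptyset$ for all $v$. We follow an observation of Suresh recorded in
\cite[\S5]{CT14}. Take $\bt\in k^m$ with $c=Q(\bt)\ne0$. The three symbols $(a_i,c)_v\in\Z/2$ have sum
$0$, so one of them vanishes. Then $c$ is a norm from $k_i\otimes_kk_v$, and $c^2$ is a norm from
$K\otimes_kk_v$. This gives a smooth $k_v$-point of the normic equation.
\end{proof}

\end{document}
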